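# Stable periodic generation and delayed birth of traveling fronts in dc voltage biased semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic integrodifferential equation for charge transport in a long, weakly coupled superlattice is studied rigorously. For every N-shaped velocity curve with a nondegenerate peak, there is an interval of biases in which long samples have an exponentially orbitally stable time-periodic entropy solution. For a steep falling branch, this holds over almost the whole bias range. The long-sample limit of the oscillation is found, and it differs at leading order from the one predicted by matched asymptotic expansions. The new front is born without a shock, at twice the predicted speed, and its position depends on the earlier history of the current.

## 1. Introduction

A doped, weakly coupled semiconductor superlattice (SL) held at constant voltage can carry an oscillating current [2]. Bonilla, Kindelan, Moscoso and Venakides [1] studied this effect in the continuum limit of the discrete drift model,

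$$E_t+v(E)(1+E_x)=I(t),\qquad \frac1L\int_0^LE\,dx=\phi,\qquad E_x(0,t)=c>0. \tag{1.1}$$

Here $E$ is the field, $I$ the current, $\phi$ the bias, and $c$ a small excess charge at the injecting contact. The velocity $v$ rises to a peak $v(1)=1$, falls to a minimum $v(E_m)=v_m$, and rises again. Shocks obey an equal-area rule and an entropy condition:

$$V(E_-,E_+)=\frac{E_+-E_-}{\int_{E_-}^{E_+}dE/v(E)},\qquad v(E_-)\ge V\ge v(E_+). \tag{1.2}$$

Using matched expansions for $L\to\infty$, those authors described a cycle in which fronts, called monopoles, are born at the contact, travel and die. They left open the existence of a stable time-periodic solution for a suitable bias. The related treatments known to us [3–7] are formal or numerical as regards these oscillations.

We solve this problem, and we also correct the cycle. In [1] a new shock forms within a time $O(L^{1/2})$ of the current maximum and moves with the equal-area speed, which is initially 1. We prove that for a smooth peak no new shock forms for a time of order $L$, and that the new monopole starts with speed 2. Its motion is governed by an exponentially small leading tail, a structure that was set aside in [1] on numerical grounds. We also find that the limiting current can jump.

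Several ideas have precedents. The stage with one monopole and the speeds $U,W$ below are those of [1]; see also [3]. Amplification of the injected charge on the falling branch is described in [4]. Entry–exit relations are classical in bifurcation delay (see [8]), and fronts located by a memory curve occur in [10, 11]. Herrmann, Niethammer and Velázquez [9] describe a constrained particle system in which a narrow peak follows an unstable branch, widens and splits.

Section 2 describes the cycle and states the results. Section 3 treats the kinematics of fronts. Sections 4–6 follow one cycle, and Section 7 puts the pieces together. Section 8 verifies the hypotheses in two regimes, and Section 9 has final remarks. The appendices treat well-posedness and the uniqueness of the limit.

## 2. Qualitative discussion of the oscillation and results

### 2.1. Slow variables

We assume that $v'$ is Lipschitz on $[0,E_M]$, positive on $(0,1)\cup(E_m,E_M)$ and negative on $(1,E_m)$. We also assume $0=v(0)<v_m<1<v(E_M)$, and that $|v'(E)|/|E-1|$ is bounded below near 1. The roots of $v(E)=J$ are $E^{(1)}(J)\le E^{(2)}(J)\le E^{(3)}(J)$. Put

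$$E_*=E^{(3)}(1),\qquad Y_*=\frac{E_*-\phi}{E_*-1},\qquad \Lambda=\frac4{v_m}\max_{[E^{(1)}(v_m),E_*]}|v'|,$$

and let $1<\phi<E_*$.

Fix $\underline E<E^{(1)}(v_m)$ and $\bar E>E_*$. Write $v_-=v(\underline E)$, $v_+=v(\bar E)$ and $\ell=\max_{[\underline E,\bar E]}|v'|$. We take $\underline E,\bar E$ so close to these values that $3\ell v_+/v_-\le\Lambda$.

Let $\epsilon=1/L$, $y=x/L$, $s=t/L$ and $G'=1/v$. Writing the boundary condition as in [1, §3], the model becomes

$$\epsilon\big(G(E)_s+E_y\big)=\frac I{v(E)}-1,\qquad E(0,s)=b,\qquad \epsilon\dot b=I-(1+c)v(b),\qquad \int_0^1E\,dy=\phi. \tag{2.1}$$

For an N-shaped $v$, (1.2) is the Rankine–Hugoniot relation together with Oleinik's condition. Solutions are therefore entropy solutions, with $I$ bounded and measurable.

A *state* is a pair $z=(b,E)$ with $E$ nondecreasing, of mean $\phi$, and $\underline E\le b\le E\le\bar E$. The states form a compact convex set for the distance $d=|b-\tilde b|+\|E-\tilde E\|_{L^1}$.

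**Proposition 2.1.** *For small $\epsilon$ and $c$, every state generates a unique global solution. It is $C/\epsilon$-Lipschitz in time, and*

$$0\le I-\int_0^1v(E)\,dy\le C\epsilon,\qquad d(z(s),\tilde z(s))\le Ce^{\Lambda s/\epsilon}d(z(0),\tilde z(0)). \tag{2.2}$$

The proof is in Appendix A. All limits below are taken along sequences with

$$\epsilon\to0,\qquad c\to0,\qquad \epsilon\ln c\to0. \tag{2.3}$$

This includes $c$ proportional to $\epsilon$. The letters $C,\lambda$ denote positive constants independent of $\epsilon$ and $c$.

### 2.2. One monopole (Region I)

With $V(e,e)=v(e)$, define the Lipschitz functions

$$W(e)=\min_{j\ge e}V(e,j),\qquad U(e)=\max_{j\le e}V(j,e).$$

Let $I_F$ be the unique $J$ with $V(E^{(1)}(J),E^{(3)}(J))=J$. The derivative $\partial_jV(e,j)$ has the sign of $v(j)-V(e,j)$, and this gives two facts.

- For $E^{(1)}(I_F)<e<E_m$, the minimum is attained at a unique point $k(e)>E_m$, and $v(k)=W(e)<v(e)$.
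- For $1<e<E^{(3)}(I_F)$, the maximum is attained at a unique point $\hat k(e)<1$, and $v(\hat k)=U(e)>v(e)$.

Both points are $C^1$ functions of $e$. The entropy condition gives $E_+\le k(E_-)$ and $E_-\ge\hat k(E_+)$ whenever these are defined.

Let $\mathcal J=\{J\in(v_m,1):E^{(3)}(J)>\phi\}$. For $J\in\mathcal J$, let $S_J$ be the state with $b=E^{(1)}(J)$ whose field jumps from $E^{(1)}(J)$ to $E^{(3)}(J)$ at

$$\mathcal Y(J)=\frac{E^{(3)}(J)-\phi}{E^{(3)}(J)-E^{(1)}(J)}.$$

We have $\mathcal Y'>0$. Region I is the motion $S_{I_0(s)}$, $s<0$, determined by

$$\frac d{ds}\mathcal Y(I_0)=\begin{cases}W(E^{(1)}(I_0)),&I_0\ge I_F,\\ U(E^{(3)}(I_0)),&I_0\le I_F,\end{cases}\qquad I_0(0)=1. \tag{2.4}$$

For $s\le0$ we put $m(s)=E^{(1)}(I_0(s))$.

### 2.3. Two monopoles (Regions II and III)

At $s=0$ the field $m$ of the left domain passes onto the falling branch. This domain becomes a middle domain $Y_1<y<Y_2$, between the fields $E^{(1)}(v(m))$ and $E^{(3)}(v(m))$. The current is $v(m)$. Put

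$$P(s)=\int_0^sv(m)\,ds',\qquad R(s)=\int_0^sv'(m)\,ds'.$$

A characteristic that enters at a time $\tau<0$ is attracted to $m$ until $s=0$ and repelled afterwards. It leaves $m$ when the two effects balance. For $s>0$ we therefore define $\tau(s)<0$ and the exit position $Z$ by

$$R(\tau(s))=R(s),\qquad Z(s)=P(s)-P(\tau(s)),\qquad Z(0)=0. \tag{2.5}$$

For $1\le\mu\le E_m$, let

$$h_1(\mu)=\mu-E^{(1)}(v(\mu)),\qquad h_3(\mu)=E^{(3)}(v(\mu))-\mu.$$

The first function increases and the second decreases. The mean of the three-domain field is

$$\Phi(\mu;y_1,y_2)=\mu-y_1h_1(\mu)+(1-y_2)_+h_3(\mu).$$

The *reduced problem* is

$$Y_2(s)=Y_*+\int_0^sW(m),\qquad Y_1(s)=\max_{0\le s'\le s}\Big\{Z(s')+\int_{s'}^sU(m)\Big\}, \tag{2.6}$$

$$m(s)=\min\{\mu\in[1,E_m]:\Phi(\mu;Y_1(s),Y_2(s))\ge\phi\}. \tag{2.7}$$

The function $m$ increases and may jump. The theory of [1] amounts to omitting $Z$ and assuming $m$ continuous.

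Choose $I_1\in\mathcal J$ with $I_1>I_F$, and define $\tau_1$ by $I_0(\tau_1)=I_1$. We stop at the first time $\sigma$ at which one of the following holds:

- **(A)** $\max_\mu\Phi(\mu;Y_1,Y_2)=\phi$, so that the middle domain can no longer exist;
- **(B)** $Y_1=P(s)-P(\tau_1)$, so that the history stored since $\tau_1$ is used up.

**Theorem 1.** *For every $v$ and $\phi$ as above, the reduced problem has a unique solution up to the time $\sigma$, and $\sigma>0$. Let $J\in\mathcal J$, $J<I_1$. There is $\delta>0$ such that, in the limit (2.3), solutions starting within distance $\delta$ of $S_J$ converge after a time shift to Region I on $[\tau_1,0]$ and to the three-domain solution on $(0,\sigma)$. The field converges in $L^1$, and the current converges, at every continuity point of $m$.*

*If $v$ is $C^2$ near 1, then $Y_1(s)=2s+o(s)$. Moreover, there is $\eta>0$, independent of $\epsilon$ and $c$, such that no shock forms behind the old one before $s=\eta$.*

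### 2.4. Closing the cycle (Region IV)

We use two conditions on the reduced problem.

**(M)** For some $I_1$, the solution stops at a time $s_d$ at which (A) holds, (B) does not, and $Y_1(s_d)<\mathcal Y(I_1)$.

At $s_d$ the middle domain joins the right one. Region I then resumes from the time $s_L<\tau_1$ defined by $\mathcal Y(I_0(s_L))=Y_1(s_d)$. This gives a *reduced cycle* of period $T_0=s_d-s_L$.

Let $\kappa(J)$ be the minimum of $v'$ on $\{E^{(1)}\}\cup[k(E^{(1)}),E^{(3)}]$ if $J>I_F$, and on $[E^{(1)},\hat k(E^{(3)})]\cup\{E^{(3)}\}$ if $J<I_F$. The second condition is

**(S)** $\displaystyle\int_{s_L}^0\kappa(I_0(s))\,ds>\Lambda s_d$.

**Theorem 2.** *Assume (M). There is $\epsilon_0>0$ such that (2.1) has a nonconstant time-periodic solution $z_*$ whenever $\epsilon\le\epsilon_0$ and $e^{-\epsilon_0/\epsilon}\le c\le\epsilon_0$. In the limit (2.3), its period tends to $T_0$ and it converges to the reduced cycle.*

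*If (S) also holds, there is $\gamma>0$, independent of $\epsilon$ and $c$, with the following property. Every solution starting in a fixed ball about a state $S_J$ of the cycle satisfies, for some phase $s_\infty$,*

$$d\big(z(s),z_*(s+s_\infty)\big)\le C_\epsilon e^{-\gamma s/\epsilon}\,d(z(0),z_*(0)).$$

*Thus $z_*$ is exponentially orbitally stable, and it is the only periodic orbit that meets this ball.*

For $0<h<1$, let $v_h$ be obtained from $v$ by compressing the falling branch by the factor $h$. Thus $v_h=v$ for $E\le1$, $v_h(1+hx)=v(1+x)$ for $0\le x\le E_m-1$, and the third branch is translated so that $v_h$ is continuous. Let $E_*^h$ be the value of $E_*$ for $v_h$.

**Theorem 3.** *(i) For every $v$ there is $\phi_0<E_*$ such that (M) and (S) hold for $\phi_0<\phi<E_*$.*

*(ii) For every $v$ and $\vartheta>0$, if $h$ is small enough, then (M) and (S) hold for $v_h$ and all $\phi\in[1+\vartheta h,\,E_*^h-\vartheta]$.*

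Part (ii) includes all but an arbitrarily small fraction of the biases on the falling branch.

## 3. Kinematics of monopoles

We continue the initial field by a constant to $y>1$ and solve on the half-line with the same current. All speeds are positive, so the solution in $(0,1)$ is unchanged.

We use two standard facts.

- For prescribed $I$ and $b$, the entropy solution is unique, is the limit of the upwind scheme, and satisfies Kruzhkov's inequalities [12–14]. The current enters linearly, so the usual proofs allow it to be measurable.
- Where $E$ stays in an interval on which $v'\ge\lambda$, a nondecreasing solution is continuous and is given by classical characteristics [15].

Along a classical characteristic, $\chi=\epsilon E_y$ obeys

$$\epsilon\dot\chi=-v'(E)\chi(1+\chi). \tag{3.1}$$

So if $v'\ge\lambda$, then $\chi$ does not increase, and $\chi\le(e^{\lambda t}-1)^{-1}$ after a time $s=\epsilon t$.

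An *orbit* is a solution of $\epsilon\dot e=I-v(e)$. A Lipschitz function is *upper* or *lower* if this equation holds with $\ge$ or $\le$, respectively. The function $b$ is lower.

While $I\le1-\lambda$, all orbits that start at or below 1 approach each other exponentially on the time scale $\epsilon$. They approach $b$ up to $O(c)$ if $b\le1$. While $I\ge v_m+\lambda$, the same holds for orbits that start at or above $E_m$. We say that such orbits *merge*.

**Lemma 3.1.** *Let $\Gamma(s)\ge0$ be Lipschitz.*

*(a) Let $\alpha\ge b$ be upper, and suppose $\dot\Gamma\le V(\alpha,j)$ whenever $j=E(\Gamma-,s)>\alpha$. Then the bound $E\le\alpha$ on $y<\Gamma$ persists in time.*

*(b) Let $\beta$ be lower, and suppose $\dot\Gamma\ge V(j,\beta)$ whenever $j=E(\Gamma+,s)<\beta$. Then the bound $E\ge\beta$ on $y>\Gamma$ persists in time.*

*Proof.* Kruzhkov's inequality gives

$$\partial_s(G(E)-G(\alpha))_++\partial_y(E-\alpha)_+\le \frac C\epsilon(G(E)-G(\alpha))_+.$$

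Integrate over $(0,\Gamma)$. The boundary term is $\dot\Gamma(G(j)-G(\alpha))_+-(j-\alpha)_+\le0$, so Gronwall's inequality proves (a). Part (b) is symmetric. ∎

Put $\xi_\alpha=\sup\{y:E\le\alpha\}$ and $\zeta_\beta=\inf\{y:E\ge\beta\}$. By the lemma, $\xi_\alpha$ advances with speed at least $W(\alpha)\ge v_-$, and $\zeta_\beta$ with speed at most $U(\beta)\le v_+$.

Call a pair $\alpha<\beta$ *compressive* if $v(\alpha)>V(\alpha,\beta)>v(\beta)$. The next lemma is a version of the finite-time emergence of a shock (compare [16]).

**Lemma 3.2.** *Let $\alpha\ge b$ be upper and $\beta$ lower, and let the pair be compressive with a fixed margin. Then $\zeta_\beta-\xi_\alpha$ decreases until it vanishes, and it then stays zero. The rate of decrease is bounded below in terms of $v$ and the margin only.*

*Proof.* Write $V=V(\alpha,\beta)$ and $\mu=(\alpha+\beta)/2$. Since $v$ is N-shaped, $v-V$ changes sign exactly once in $[\alpha,\beta]$. Hence $V(\alpha,j)\ge V\ge V(j,\beta)$ on this interval. By compactness, $V(\alpha,j)\ge V+\lambda$ for $j\le\mu$, and $V(j,\beta)\le V-\lambda$ for $j\ge\mu$.

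Suppose the gap is open at some time, and take a point $y'$ inside it. Compare $E$ on both sides of $y'$ with the orbit through $E(y')$, for a short time.

- If $E(y')\le\mu$, Lemma 3.1 gives $\xi_\alpha$ a speed at least $V+\lambda$, and $\zeta_\beta$ a speed at most $V$.
- If $E(y')>\mu$, the corresponding bounds are $V$ and $V-\lambda$.

So the upper right derivative of the gap is at most $-\lambda$ wherever the gap is positive. The gap grows at a rate at most $v_+$ in any case, so this inequality can be integrated. ∎

## 4. Asymptotic analysis of the stage with one monopole

**Proposition 4.1.** *Suppose $v_m+\lambda\le I\le1-\lambda$ on $[s_0,s_1]$. Suppose also that at $s_0$ we have $b\le1$, $E\le1$ for $y<y_0$, and $E\ge\beta>E_m$ for $y>y_0+\delta$.*

*Then after the time $s_0+C_0\delta$, where $C_0$ depends only on $v$, there is exactly one shock, and it jumps across $[1,E_m]$. Along a subsequence, $z$ and $I$ then converge locally uniformly to a time translate of Region I.*

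*Proof.* The pair $(1,E_m)$ is compressive. Decrease $\beta$ until it is lower and $(1,\beta)$ has at least half the margin of $(1,E_m)$. Lemma 3.2 closes the gap. There is no other shock, since $v$ increases on the values taken on each side.

Along a subsequence, the shock path converges to a Lipschitz function $Y$ with $\dot Y\ge v_-$. Let $r$ be the orbit starting at $\bar E$. By merging and Lemma 3.1, $E-b\to0$ to the left of $Y$ and $E-r\to0$ to the right. With $g=r-b$, the bias condition gives $b=\phi-(1-Y)g+o(1)$ and $r=\phi+Yg+o(1)$. Therefore

$$\epsilon\dot g=D+o(1),\qquad D=v(\phi-(1-Y)g)-v(\phi+Yg). \tag{4.1}$$

Here $\partial_gD\le-\lambda$ and $\dot Y$ is bounded, so $D\to0$. By (2.2), $I$ tends to a function $J(s)$, with $z\to S_J$ and $\mathcal Y(J)=Y$.

It remains to find the speed. Near a time with $J>I_F$, take a constant $\alpha$ slightly above $E^{(1)}(J)$ and a constant $\beta$ slightly below $k(\alpha)$. These are upper and lower, the pair is compressive, and the gap is $o(1)$. By Lemma 3.2 and the bound $E_+\le k(E_-)$, the traces at the shock tend to $E^{(1)}$ and $k(E^{(1)})$. The speed thus tends to $W(E^{(1)})$.

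For $J<I_F$, take $\beta$ slightly below $E^{(3)}(J)$ and $\alpha$ slightly above $\hat k(\beta)$. The speed tends to $U(E^{(3)})$. Since $J=I_F$ at one time at most, (2.4) follows. ∎

**Lemma 4.2.** *If $d(z(0),S_J)\le\delta$ and $\delta$ is small, then*

$$d(z(s),S_J)+|I(s)-J|\le C(\sqrt\delta+s+\epsilon+c)$$

*on an interval $[0,s_1]$. The constants $C$ and $s_1$ are locally uniform in $J\in\mathcal J$.*

*Proof.* Let $Y=\mathcal Y(J)$ and $\delta'=\sqrt\delta$. By monotonicity, initially $E\le E^{(1)}+\delta'$ on $(0,Y-\delta')$ and $|E-E^{(3)}|\le\delta'$ on $(Y+\delta',1-\delta')$. Let $l$ and $r^\pm$ be the orbits starting at $E^{(1)}+\delta'$ and $E^{(3)}\pm\delta'$. Lemma 3.1 gives $b\le E\le l$ on the first interval and $r^-\le E\le r^+$ on the second, except for a strip of width $v_+s$.

While these orbits stay near $E^{(1)}$ and $E^{(3)}$, we have $l-b=O(\delta'+c)$ and $r^+-r^-=O(\delta')$. Then $g=r^--l$ satisfies (4.1) with constant $Y$ and error $O(\delta'+s+c)$. The function $D$ has a simple stable zero at $E^{(3)}-E^{(1)}$, so $g$ stays within the same order of it. This keeps the orbits where they were assumed to be, and (2.2) gives the bound on $I$. ∎

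Lemma 4.2 supplies the hypotheses of Proposition 4.1 on an interval of locally uniform length. Repeating the two steps gives the following.

**Corollary 4.3.** *Given $J\in\mathcal J$ and $\eta>0$, there is $\delta>0$ with this property. Solutions starting within $\delta$ of $S_J$ converge along subsequences, from the time $\eta$ until the current reaches 1, to the Region I motion through $S_J$ shifted in time by at most $\eta$.*

The stability proof needs the exact form of the shock.

**Lemma 4.4.** *On compact intervals of Region I, the following holds for all sufficiently late terms of the sequence. If $I_0>I_F$, then $E_+=k(E_-)$ and $\chi\to0$ on the left of the shock. If $I_0<I_F$, then $E_-=\hat k(E_+)$ and $\chi\to0$ on the right.*

*Proof.* Let $I_0>I_F$. The characteristics on the left are faster than the shock. They therefore come from $y=0$, where $\chi=c$, or have spent a time of order one in this region. By (3.1), $\chi\to0$. Hence $E_-$ is Lipschitz in time and $\epsilon\dot E_-\to0$.

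We have $v(k(E_-))=W(E_-)\le I-\lambda$. So

$$\beta=\min\{k(E_-),\ E_m+\lambda(s-s_0)/\epsilon\}$$

is a lower function for $s\ge s_0$. If $E_+<\beta$, then $V(E_+,\beta)\le v(\beta)\le W(E_-)\le V(E_-,E_+)$. Lemma 3.1(b), applied along the shock, gives $E_+\ge k(E_-)$ after a time $O(\epsilon)$. The opposite inequality is the entropy condition. The other case is symmetric. ∎

## 5. Birth and motion of the new monopole

We now prove Theorem 1. By Corollary 4.3, we may consider a sequence that converges to Region I from before $\tau_1$ until $s=0$. We pass to subsequences freely, since the limit is unique by Appendix B.

### 5.1. Entry and exit

Let $p$ and $r$ be the orbits with $p(\tau_1)=1$ and $r(\tau_1)=\bar E$. Then $b\le p\le r$ and $E\le r$. On $(\tau_1,0)$ we have $p\to m$.

The point $\xi_p$ starts at the shock and has speed at least $W(p)$. Because $I_0>I_F$, this tends to the limiting speed of the shock. Thus $\xi_p\to\mathcal Y(I_0)$ for $s<0$, and $\xi_p\ge Y_*+v_-s-o(1)$ for $s\ge0$.

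The invariance argument of Appendix A works with $\underline E,\bar E$ arbitrarily close to $E^{(1)}(v_m),E_*$. Hence, for $s\ge\tau_1/2$,

$$E^{(1)}(v_m)-o(1)\le b\le E\le r\le E_*+o(1). \tag{5.1}$$

With $y_2=\min(\xi_p,1)$, the bias condition now gives

$$\int_0^{y_2}(E-1)\,dy\ge(y_2-Y_*)(E_*-1)-o(1).$$

Consequently, for each $\eta>0$ there is $\lambda>0$ such that

$$1+\lambda\le E\le p\quad\text{on a subset of }(0,y_2)\text{ of measure at least }\lambda,\qquad s\ge\eta. \tag{5.2}$$

For the moment, let $R$ denote the uniform limit of $\int_0^sv'(p)$. It agrees with the earlier definition for $s\le0$, where it is strictly increasing. For $\tau\in(\tau_1,0)$, let $e_\tau$ be the orbit with $e_\tau(\tau)=b(\tau)$. It decreases as $\tau$ increases.

**Lemma 5.1.** *(i) If $R>R(\tau)$ on $(\tau,s]$, then $p-e_\tau\to0$ uniformly on $[\tau,s]$.*

*(ii) If $p-e_\tau\to0$ uniformly on $[\tau,s]$, then $R(s)\ge R(\tau)$.*

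*Proof.* We have $\epsilon\frac d{ds}(p-b)\ge cv_--\ell(p-b)$, and so

$$p-b\ge cv_-/\ell. \tag{5.3}$$

Also $(p-b)(\tau)\to0$. By (2.3),

$$\epsilon\ln(p-e_\tau)(s)=o(1)-\int_\tau^s\big[v'(p)+O(p-e_\tau)\big]\,ds'.$$

This gives (ii). For (i), the difference decreases just after $\tau$. Later, as long as it is below a small fixed number, the formula shows that it is exponentially small. It therefore never reaches that number. ∎

### 5.2. Passage through the peak

Fix a small $\omega>0$ and $\tau\in(-\omega,0)$. Choose $\eta<|\tau|$ so that $R>R(\tau)$ on $(\tau,\eta]$. For $|s|\le\eta$, Lemmas 3.1 and 5.1 give

$$E-p\to0\quad\text{uniformly on }C\omega<y<Y_*-C\omega. \tag{5.4}$$

For $y>Y_*+C\omega$, the field lies between $r$ and an orbit that is $o(1)$ below $r$ at $s=-\eta$.

The argument of Lemma 4.2 now applies to $g=r-p$. The zero of $D$ is still simple and stable, because $\partial_gD=-Y_*v'(E_*)<0$ there. Hence $p$ and $I$ are arbitrarily close to 1, and $r$ is arbitrarily close to $E_*$, when $\omega$ is small. The equation for $b$ then keeps $b$ close to 1 as well. In particular,

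$$s^\sharp=\sup\Big\{s:\ \limsup\max_{[0,s]}p<E_m\Big\}>0.$$

### 5.3. The three domains

On compact subsets of $(0,s^\sharp)$ we have $1+\lambda\le p\le E_m-\lambda$. By (2.2), (5.1) and (5.2), we also have $v_m+\lambda\le I\le1-\lambda$. Every orbit $e$ satisfies

$$\epsilon\frac d{ds}(e-p)=v(p)-v(e). \tag{5.5}$$

*The old monopole.* Fix a small $\delta>0$. From slightly before $s=0$ onward, the pair $(p,p+\delta)$ is compressive and $p+\delta$ is lower. By Lemma 3.2, the old shock persists at $\xi_p=\zeta_{p+\delta}$. Let $Y_2$ be its Lipschitz limit. By (5.5), an orbit starting at $p+\delta$ passes $E_m$ in a time $O(\epsilon)$, and it then merges with $r$.

*The new monopole.* While $b\ge1-\lambda$, the difference $p-b$ grows exponentially on the time scale $\epsilon$. By (5.3), $b$ drops below $1-\lambda$ in a time $O(\epsilon|\ln c|)=o(1)$, and it stays there.

The constant 1 is upper, so $\xi_1$ increases with speed at least $v_-$. Let $Y_1$ be its right-continuous limit, given by Helly's theorem. An orbit starting at $p-\delta$ falls below 1 in a time $O(\epsilon)$ and merges with $b$. Hence $\xi_{p-\delta}(s)\le\xi_1(s+O(\epsilon))$.

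Lemma 3.1 now shows that, uniformly near each point $(y,s)$,

$$\begin{aligned}E-b&\to0&&\text{if } y<Y_1(s-),\\ E-p&\to0&&\text{if } Y_1(s)<y<Y_2(s),\\ E-r&\to0&&\text{if } y>Y_2(s).\end{aligned} \tag{5.6}$$

By (5.4), $Y_1(0+)=0$. By (5.2), $Y_1\le\min(Y_2,1)-\lambda$ on $[\eta,s^\sharp)$. In particular, $s^\sharp$ is finite.

### 5.4. The field in the middle domain

Put $g_1=p-b$ and $g_3=r-p$. They obey

$$\epsilon\dot g_1=v(p-g_1)-v(p)+O(c),\qquad \epsilon\dot g_3=v(p)-v(p+g_3). \tag{5.7}$$

Both are bounded away from zero on compact subsets of $(0,s^\sharp)$. Equations (5.7) therefore drive $g_i$ toward $h_i(p)$.

**Lemma 5.2.** *Let $0<s'<s^\sharp$, $y_i=Y_i(s')$ and $1<\mu\le E_m$.*

*(a) If $\Phi(\cdot\,;y_1,y_2)<\phi$ on $[1,\mu]$, then $\liminf p\ge\mu$ locally uniformly on $(s',s^\sharp)$.*

*(b) If $\mu<E_m$ and $\Phi(\mu;y_1,y_2)>\phi$, then $\limsup p\le\mu$ uniformly on $[0,s']$.*

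*Proof.* (a) Let $\omega=\phi-\max_{[1,\mu]}\Phi>0$. After $s'$ both fronts lie beyond $y_1,y_2$, so the bias condition gives

$$p\ge\phi+y_1g_1-(1-y_2)_+g_3-o(1).$$

Suppose that $g_1\ge h_1(\mu')-o(1)$ and $g_3\le h_3(\mu')+o(1)$ for some $\mu'\in[1,\mu]$. Then $p\ge\mu'+\omega-o(1)$. By (5.7), the same two bounds hold with $\mu'+\omega/2$ in place of $\mu'$ after a further time $O(\epsilon)$. They hold for $\mu'=1$ by (5.1) and (5.2). Finitely many steps prove (a).

(b) Before $s'$ the opposite inequality holds:

$$p\le\phi+y_1g_1-(1-y_2)_+g_3+o(1).$$

So $p\le\mu-\lambda$ as long as $g_1\le h_1(\mu)+o(1)$ and $g_3\ge h_3(\mu)-o(1)$. By (5.7), these two bounds then cannot be broken. They hold for small positive times by Section 5.2. ∎

Define $m$ by (2.7). Both fronts advance strictly, so $\Phi(\mu;Y_1,Y_2)$ decreases strictly in time at every $\mu$ where it is at least $\phi$. Lemma 5.2 shows that $m$ exists, increases, and stays below $E_m$ on $(0,s^\sharp)$.

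It also shows that, near a continuity point $s'$ of $m$, the function $p$ is eventually uniformly as close to $m(s')$ as we wish. Equations (5.7) and (2.2) then give

$$b\to E^{(1)}(v(m)),\qquad r\to E^{(3)}(v(m)),\qquad I\to v(m)$$

in the same sense. In particular $R=\int_0^sv'(m)$, and $R$ decreases for $s>0$.

### 5.5. The speeds of the monopoles

Work near a continuity point of $m$. Choose a constant $g$ with $m+g$ slightly below $k(m)$. Then $p+g$ is lower and the pair $(p,p+g)$ is compressive. As in Proposition 4.1, the traces at the old shock approach $m$ and $k(m)$. Hence $\dot Y_2=W(m)$ almost everywhere.

Next choose $g$ with $m-g$ slightly above $\hat k(m)$. Then $\alpha=p-g$ is upper and $(\alpha,p)$ is compressive. Near $\xi_\alpha$ we have $E\le p$, so $\xi_\alpha$ has speed at least $V(\alpha,p)$. This is arbitrarily close to $U(m)$. By (5.6), $\xi_\alpha\to Y_1$ at the continuity points of $Y_1$. Therefore

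$$Y_1-\int_0^sU(m)\quad\text{is nondecreasing}. \tag{5.8}$$

**Lemma 5.3.** *Let $Y_1(s)<y<Y_2(s)$ and $y=P(s)-P(\tau)$, with $\tau\in(\tau_1,0)$. Then $R(\tau)\le R(s)$. Also $E(y,s)\ge e_{\tau'}(s)$ eventually, for each $\tau'\in(\tau,0)$.*

*Proof.* Follow the path $P(s')-P(\tau)$ backward from $s'=s$ to $s'=\tau$. The new monopole is faster than $v(m)$, and the old one is slower, also for $s'<0$. The path therefore meets neither. By Region I, (5.4) and (5.6), $E-p\to0$ uniformly near it.

Take $\tau'>\tau$ close to $\tau$. Apply Lemma 3.1(b) to $e_{\tau'}$, along a path that leaves $y=0$ at time $\tau'$ with speed slightly above $v(p)$. This proves the second claim, and larger $\tau'$ follow by monotonicity.

Next take a path that leaves $y=0$ at time $\tau$ with speed $v(p)-\ell\omega$, where $\omega$ is small. As long as $p-e_\tau\le\omega$, Lemma 3.1(a) gives $E\le e_\tau$ to its left. But $E=p-o(1)$ near this path. Hence $p-e_\tau\to0$ on all of $[\tau,s]$, and Lemma 5.1(ii) gives the first claim. ∎

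Now let $0<s'\le s^\sharp$, and suppose that $Y_1(s'-)=P(s')-P(\tau^*)$ with $\tau^*>\tau_1$. By (5.8), $\tau^*<0$. Apply Lemma 5.3 just before $s'$, with entry times slightly less than $\tau^*$. There are three consequences.

1. We have $R(\tau^*)\le R(s')$. That is, $Y_1(s'-)\ge Z(s')$.

2. For $\tau'<\tau^*$ we have $R(\tau')<R(s')$. By Lemma 5.1(i), $p-e_{\tau'}\to0$ until slightly after $s'$. Hence, for each $y>Y_1(s'-)$, there is $\eta>0$ with
$$E\ge p-o(1)\quad\text{on }[y,\infty)\times[s'-\eta,s'+\eta]. \tag{5.9}$$
In particular, $Y_1$ is continuous at $s'$ if $s'<s^\sharp$.

3. Suppose $s'<s^\sharp$ and $Y_1(s')>Z(s')$. Choose $\tau'\in(\tau^*,\tau(s'))$. Then $\limsup\zeta_{e_{\tau'}}(s')\le Y_1(s')$, and $p-e_{\tau'}\to0$ until slightly after $s'$. The point $\zeta_{e_{\tau'}}$ has speed at most $U(e_{\tau'})$. So the function in (5.8) is constant just after $s'$.

Thus $Y_1-\int U$ is continuous, nondecreasing and at least $Z-\int U$, and it grows only where equality holds. It is therefore the running maximum of $Z-\int U$. This proves (2.6) until either (B) occurs or $s^\sharp$ is reached.

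Suppose $s^\sharp$ is reached without (B). We claim that (A) holds there. Otherwise $\Phi(\mu;Y_1,Y_2)>\phi$ at $s^\sharp$ for some $\mu<E_m$. The proof of Lemma 5.2(b) then continues slightly beyond $s^\sharp$. For this we use (5.9), and we replace $r$ by an orbit that bounds $E$ from below to the right of $Y_2$ and equals $r-o(1)$ just before $s^\sharp$. This keeps $p\le\mu$, contrary to the definition of $s^\sharp$.

### 5.6. Initial speed and absence of a shock

Let $v$ be $C^2$ near 1. Appendix B gives $m=1+as+o(s)$, with the same $a>0$ for both signs of $s$. Then $\tau(s)=-s+o(s)$ and $Z=2s+o(s)$. Since $U(1)=1$, we obtain $Y_1=2s+o(s)$.

Now take $\tau_1$ and $\eta$ so close to zero that, on $[\tau_1,\eta]$, the difference $p-b$ is small and $v$ is concave on $[b,p]$. Consider a characteristic with field $e$, to the left of the old shock.

By (3.1), $\chi/(1+\chi)$ decays at the rate $v'(e)/\epsilon$. By concavity, $p-e$ decays at a rate no greater than this. Their ratio is therefore nonincreasing.

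The ratio is $o(1)$ at time $\tau_1$, by Lemma 4.4. It is at most $\ell/v_-$ on entry at $y=0$, by (5.3). Hence

$$\frac\chi{1+\chi}\le\frac{\ell}{v_-}(p-b)\le\frac12.$$

These characteristics do not cross, and they are faster than the old shock. They give the entropy solution to its left, which is thus Lipschitz. This completes the proof of Theorem 1. ∎

## 6. Death of the old monopole

Assume (M), so that $s^\sharp=s_d$. Write $Y_d=Y_1(s_d)$, and note that $Y_d<Y_*$.

By (2.2) and (5.1), the current can approach 1 only if $E$ approaches the step from 1 to $E_*$ at $Y_*$. But (5.2) and (5.9) give $E\ge1+\lambda$ on an interval to the left of $Y_*$. Hence $I\le1-\lambda$ on a fixed interval $[s_d-\eta_0,s_d+\eta_0]$. On this interval, $\xi_1$ keeps advancing and $E-b\to0$ behind it.

Similarly, the current can approach $v_m$ only if $E$ approaches a step from $E^{(1)}(v_m)$ to $E_m$ with mean $\phi$. Condition (A), taken at $\mu=E_m$, shows that such a step must lie at or to the left of $Y_d$. Fix a small $\eta>0$. After the time $s_d+\eta$, the point $\xi_1$ is at least $v_-\eta-o(1)$ beyond $Y_d$. Hence $I\ge v_m+\lambda(\eta)$ on $[s_d+\eta,s_d+\eta_0]$.

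By (A), $\Phi(\cdot\,;Y_d+v_-\eta/2,Y_2(s_d))<\phi$ on all of $[1,E_m]$. If $p\le E_m$ throughout $[s_d+\eta,s_d+2\eta]$, the proof of Lemma 5.2(a) applies and drives $p$ above $E_m$, a contradiction. So $p$ passes $E_m$. The lower bound on $I$ then keeps it above $E_m+\lambda(\eta)$.

By (5.9), the hypotheses of Proposition 4.1 hold at the time $s_d+3\eta$, with $y_0=Y_d$ and a width $\delta$ that tends to zero with $\eta$. The constant $C_0$ does not depend on $\eta$. Letting $\eta\to0$, and continuing with Corollary 4.3, we obtain

$$z(s)\to S_{I_0(s-T_0)}\quad\text{locally uniformly for }s_d<s<T_0. \tag{6.1}$$

## 7. The time-periodic solution and its stability

### 7.1. Putting the pieces together

Choose $J\in\mathcal J$ with $Y_d<\mathcal Y(J)<\mathcal Y(I_1)$. Given a small $\eta$, let $K$ be the closed ball about $S_J$ whose radius is the $\delta$ of Corollary 4.3.

Sections 4–6 apply to every sequence of initial states in $K$. Arguing by contradiction, their conclusions hold uniformly on $K$ when $\epsilon_0$ is small.

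Thus every solution from $K$ has a single shock for $|s-T_0|\le2\eta$. This shock passes $\mathcal Y(J)$ at a unique time $T(z)$ in that window, with speed at least $v_-$. Let $\Pi z$ be the state at that time. By (6.1), $\Pi z\to S_J$ uniformly, so $\Pi$ maps $K$ into its interior.

Two shocks that jump across $[1,E_m]$ satisfy

$$|Y-\tilde Y|\le d(z,\tilde z)/(E_m-1). \tag{7.1}$$

Together with (2.2), this shows that $T$ and $\Pi$ are Lipschitz for fixed $\epsilon$. Schauder's theorem gives a fixed point of $\Pi$. This is the periodic solution $z_*$, and its convergence to the reduced cycle follows from Sections 4–6.

### 7.2. Contraction in Region I

**Lemma 7.1.** *Let $[s_1,s_2]$ be an interval of Region I on which $I_0\ne I_F$. Consider two sequences of solutions, with the same $\epsilon$ and $c$, that converge to Region I near this interval. Let $d_i$ be the distance between their states when each shock is at $\mathcal Y(I_0(s_i))$. Then*

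$$d_2\le d_1\exp\Big\{-\frac1\epsilon\Big(\int_{s_1}^{s_2}\kappa(I_0)\,ds-o(1)\Big)\Big\}.$$

*Proof.* For each solution, use its shock position $\theta$ as the time variable. Both shocks then lie on the line $y=\theta$. Let $V,\tilde V$ be their speeds, let $A'=v$, and put $w=E-\tilde E$. Off this line the solutions are locally Lipschitz, and

$$\epsilon Vw_\theta+\epsilon(\bar vw)_y=I-\tilde I-\rho w-(V-\tilde V)\,\epsilon\tilde E_\theta. \tag{7.2}$$

Here $\bar v$ and $\rho$ are the difference quotients of $A$ and $v$. At each point both fields lie on the same rising branch, so $\rho\ge\kappa':=\kappa-o(1)$.

Call the left side of the shock *incoming* if $I_0>I_F$, and the right side otherwise. Let $w_{in}$ and $w_{out}$ be the traces of $w$ on the incoming side and on the other side. Lemma 4.4 gives

$$|V-\tilde V|+|w_{out}|\le C|w_{in}|.$$

Differentiating the bias condition yields

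$$I=\int_0^1 v(E)\,dy+\epsilon\big[A(E(1))-A(E_+)+V(E_+-E_-)+A(E_-)-A(b)\big].$$

Put $B=|w_{in}|+|w(1)|+|b-\tilde b|$. Since $\int w=0$, we have $\int\rho w=\int(\rho-\kappa')w$. Therefore

$$|I-\tilde I|\le\int_0^1(\rho-\kappa')|w|\,dy+C\epsilon B. \tag{7.3}$$

For a small fixed $\nu>0$, define

$$\psi=1+\frac{\nu^2}\epsilon\Big(\mathbf 1_{in}\,e^{-\nu|y-\theta|/\epsilon}+e^{-\nu(1-y)/\epsilon}\Big),\qquad \mathcal L=\int_0^1\psi|w|\,dy+\nu|b-\tilde b|,$$

where $\mathbf 1_{in}$ is the indicator of the incoming side. Then $\int\psi\le1+2\nu$. Off the shock, $\epsilon|V\psi_\theta+\bar v\psi_y|\le C\nu\psi$.

We also have $\int\psi\,|\epsilon\tilde E_\theta|\,dy\to0$. Indeed,

$$\tilde V\epsilon\tilde E_\theta=\tilde I-v(\tilde E)-\epsilon v(\tilde E)\tilde E_y,$$

and $\tilde I-v(\tilde E)\to0$ in $L^1$. On the incoming side and near $y=1$, both $\sup|\tilde I-v(\tilde E)|$ and the variation of $\tilde E$ tend to zero. Likewise $\epsilon\tilde b_\theta\to0$.

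Multiply (7.2) by $\psi\operatorname{sgn}w$ and integrate. On the incoming side, characteristics enter the shock transversally, and at $y=1$ they leave the sample. These two boundaries contribute at most $-\lambda\nu^2(|w_{in}|+|w(1)|)$. The other two contribute $O(\epsilon B)$. Adding the equation for $b-\tilde b$, we get

$$\begin{aligned}\epsilon V\mathcal L_\theta\le{}&(1+3\nu)|I-\tilde I|-\int\psi(\rho-C\nu)|w|-\nu\kappa'|b-\tilde b|\\&-\lambda\nu^2(|w_{in}|+|w(1)|)+o(1)B.\end{aligned}$$

Insert (7.3), and use $(\psi-1)\rho\ge(\psi-1)\kappa'$. The trace terms in $o(1)B$ are absorbed by the negative terms. We obtain

$$\epsilon V\mathcal L_\theta\le-(\kappa'-C\nu)\mathcal L.$$

Finally, $d\theta/V=ds$ and $\nu d\le\mathcal L\le Cd/\epsilon$. Since $\nu$ is arbitrary, the lemma follows. ∎

### 7.3. Stability

Follow two solutions from $K$ through one cycle. From Region I, remove intervals of length $O(\eta)$ around the starting time, the passage through $I_F$, and the two ends. Use Lemma 7.1 on the remaining intervals. Use (2.2) on the removed intervals and on the stage with two monopoles; their total length is $s_d+O(\eta)$.

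After each use of (2.2), we realign the shocks. By (7.1), this takes a time $O(d)$ and multiplies $d$ by at most $C/\epsilon$. Hence

$$d(\Pi z,\Pi\tilde z)\le\exp\Big\{-\frac1\epsilon\Big(\int_{s_L}^0\kappa(I_0)\,ds-\Lambda s_d-C\eta\Big)\Big\}\,d(z,\tilde z).$$

Under (S), the expression in parentheses is positive for small $\eta$. So $\Pi$ is a contraction, with factor $e^{-\lambda/\epsilon}$.

Since $T$ is Lipschitz, the differences between the return times of $z$ and of $z_*$ are geometrically summable. Their sum defines the phase $s_\infty$. Proposition 2.1 controls the solution between returns. This proves Theorem 2. ∎

## 8. Two regimes in which the oscillation is stable

We prove Theorem 3. The bias condition for the reduced problem can be written as

$$Y_1h_1(m)+(\min(Y_2,1)-Y_*)h_3(m)=Y_*(m-1)-(1-Y_*)\big(E_*-E^{(3)}(v(m))\big). \tag{8.1}$$

In Region I, with $Y=\mathcal Y(I_0)$ and $u=1-E^{(1)}(I_0)$, it reads

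$$(Y_*-Y)(E_*-1)=Yu+(1-Y)\big(E_*-E^{(3)}(I_0)\big). \tag{8.2}$$

The speeds $U$, $W$ and $v(m)$ all lie in $[v_m,1]$. The estimates below hold up to the stopping time $\sigma$.

### 8.1. High bias

Let $Y_*\to0$, with constants independent of $\phi$. We have $E_*-E^{(3)}(v(m))\ge\lambda(m-1)^2$, and the left side of (8.1) is nonnegative. Hence $m-1\le CY_*$, and both sides of (8.1) are $O(Y_*^2)$. It follows that $s\le CY_*^2$ and $|R(s)|\le CY_*^3$.

In Region I the current is close to 1, so $I_0>I_F$. Equation (8.2) gives

$$\lambda|s|\le Y_*u+u^2. \tag{8.3}$$

In particular $u\ge\lambda|s|$, and so $|R(\tau)|\ge\lambda\tau^2$. Therefore $|\tau(s)|\le CY_*^{3/2}$ and $Y_1\le s+|\tau(s)|=o(Y_*)$.

Choose $I_1$ with $\mathcal Y(I_1)=Y_*/2$. Then $-P(\tau_1)\ge v_mY_*/2$, so (B) cannot occur and (M) holds.

The monopole takes a time at least $Y_*/4$ to cross $[Y_*/4,Y_*/2]$. During this time $\kappa\ge\lambda u\ge\lambda Y_*^{1/2}$, by (8.3). Hence $\int\kappa\ge\lambda Y_*^{3/2}$, while $\Lambda s_d\le CY_*^2$. This proves (S).

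In this regime the current jumps at $s_d$, from $1-O(Y_*^2)$ to a value below $1-\lambda Y_*$.

### 8.2. A steep falling branch

Constants may now depend on $\vartheta$, but not on $h$ or $\phi$. The symbol $E_m$ refers to the original curve $v$. We have $Y_*\ge\lambda$, $1-Y_*\ge\lambda h$ and $\Lambda\le C/h$.

The third branch has a fixed shape, so the equal-area condition gives $I_F\le1-\lambda$. We can therefore fix $I_1>I_F$ near 1 with $\mathcal Y(I_1)\ge\lambda$.

By (8.2), the current takes a time at least $\lambda$ to go from $I_1$ to $(1+I_1)/2$. During this time $v_h(k)=W\ge v_m+\lambda$, because $W$ is a harmonic mean of $v_h$ over a bounded interval containing $[E^{(1)},1]$. Thus $\kappa\ge\lambda$ there. We conclude that $-P(\tau_1)\ge\lambda$ and $\int_{\tau_1}^0\kappa\ge\lambda$.

Write $m=1+hx$. Then $h_1(m)\ge\lambda x$, and (8.1) gives $Y_1\le Ch$. This proves (M) for small $h$.

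Since $Z\le Y_1$, we also get $|\tau(s)|\le Ch$. The entry–exit relation then gives

$$\frac1h\int_0^{s_d}|v'(1+x)|\,ds=|R(\tau(s_d))|\le Ch.$$

Fix a small $\omega>0$, and divide $(0,s_d)$ into three parts.

- **$x\le\omega$.** Here $h_3\ge\lambda$, so (8.1) gives $\min(Y_2,1)-Y_*\le Ch\omega$. For small $\omega$ this forces $Y_2<1$. The duration is at most $Ch\omega$.
- **$\omega<x<E_m-1-\omega$.** By the last display, the duration is at most $C_\omega h^2$.
- **$x\ge E_m-1-\omega$.** Take two such times $s'<s$. Since $\Phi(\mu;y_1,y_2)-\mu$ decreases in $\mu$, we have $(Y_1(s)-Y_1(s'))\,h_1(m(s))\le m(s)-m(s')\le h\omega$. The duration is at most $Ch\omega$.

Thus $\Lambda s_d\le C\omega+C_\omega h$. Choosing first $\omega$ and then $h$ small proves (S). ∎

## 9. Concluding remarks

Theorems 2 and 3 give a stable time-periodic solution of the continuum model for every admissible velocity curve and a suitable interval of biases. This answers the question posed in [1]. Theorem 1 needs neither (M) nor (S). It shows that the stage with two monopoles depends on the earlier current through (2.5), so its limit is not the ordinary differential equation derived in [1].

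We have not proved existence or stability for every pair $(v,\phi)$. When (M) fails, the new monopole may depend on history from the previous cycle, and the return map may retain memory in the limit. Condition (S) comes from the crude bound (2.2), and we do not know whether it is needed. Our results concern nondecreasing field profiles and a small positive excess charge. They do not cover the discrete model at fixed doping.

## Appendix A. Solutions of the continuum model from the discrete model

We prove Proposition 2.1. Let $\Delta=1/N$ and $E_0=b$, and consider

$$\epsilon\dot E_j=I-v(E_j)n_j,\qquad n_j=1+\epsilon(E_j-E_{j-1})/\Delta,\qquad 1\le j\le N, \tag{A.1}$$

with $b$ governed by (2.1). After division by $v(E_j)$, this is the upwind scheme for (2.1). It preserves monotonicity in $j$.

*Existence.* The choice $I=\Delta\sum v(E_j)n_j$ conserves the mean. It also gives $0\le I-\Delta\sum v(E_j)\le C\epsilon$.

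Because the mean is $\phi$, a fixed fraction of the $E_j$ are at most $E_*$, where $v\le1$. A fixed fraction are at least 1, where $v\ge v_m$. For small $\epsilon$ and $c$, therefore,

$$(1+c)v_-<I<v_+.$$

Hence $[\underline E,\bar E]$ is invariant.

The discrete solutions have bounded variation and are $C/\epsilon$-Lipschitz in time with values in $L^1$. A subsequence converges strongly, with the currents converging weakly. The limit is an entropy solution with mean $\phi$.

For an arbitrary solution, integrating the equation in $y$ with the BV chain rule gives $I=\int v(E)\,dy+\epsilon\int\hat v\,dE$. Here $\hat v=v(E)$ off the shocks and $\hat v=V$ on them. This proves the first part of (2.2), and with it the same bounds on $I$.

*Uniqueness and the Lipschitz bound.* Take two solutions, and approximate each by (A.1) with its own current prescribed. Extend $v$ by constants outside $[\underline E,\bar E]$. Put

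$$q=\frac1\epsilon\int_0^s(I-\tilde I),\qquad \hat E_j=\tilde E_j+q,\qquad \beta=b-\tilde b-q.$$

Then

$$\epsilon\frac d{ds}G(\hat E_j)=\frac I{v(\hat E_j)}-\tilde n_j+\rho_j,\qquad |\rho_j|\le\frac\ell{v_-}|q|\,\tilde n_j.$$

Subtract this from the equation for $G(E_j)$, take absolute values and sum. The upwind terms telescope, and $\Delta\sum\tilde n_j\le1+C\epsilon$. Let $N\to\infty$.

With $H=\|G(E)-G(\hat E)\|_{L^1}$ and $\lambda_0=\ell v_+/v_-$, we obtain

$$\epsilon\dot H\le\lambda_0H+\frac\ell{v_-}(1+C\epsilon)|q|+\epsilon|\beta|,\qquad \epsilon|\dot\beta|\le2\ell(|\beta|+|q|).$$

The two bias conditions give $|q|=|\int(E-\hat E)|\le v_+H$. So $H+|\beta|/(4v_-)$ grows at a rate at most $3\lambda_0/\epsilon\le\Lambda/\epsilon$. This quantity controls $d$, and it is initially at most $Cd$. This proves (2.2) and uniqueness. ∎

## Appendix B. Uniqueness for the reduced problem

For $\mu$ slightly above 1 we have $\Phi(\mu;0,Y_*)>\phi$. Hence $m\to1$ as $s\to0$. Nondegeneracy of the peak gives $h_1(m)=O(m-1)$. Equations (8.1) and (8.2) then give, for both signs of $s$,

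$$m(s)=1+as+o(s),\qquad a=W(1)(E_*-1)/Y_*.$$

Thus $|v'(m(s))|$ and $|\tau(s)|$ are comparable to $|s|$. For two solutions, (2.5) and (2.6) yield

$$|Z-\tilde Z|(s)\le\frac Cs\int_0^s|m-\tilde m|,\qquad |Y_2-\tilde Y_2|(s)\le C\int_0^s|m-\tilde m|.$$

For small $s$ we have $\partial_\mu\Phi\ge Y_*/2$ near $\mu=1$, and $|\partial_{y_1}\Phi|=h_1\le Cs$. Hence

$$|m-\tilde m|(s)\le Cs\sup_{[0,s]}|m-\tilde m|,$$

so the solutions agree initially. From then on,

$$|Y_i-\tilde Y_i|(s)\le C\int_0^s|m-\tilde m|,\qquad i=1,2.$$

Let $s(\mu)$ and $\tilde s(\mu)$ be the times at which $m$ and $\tilde m$ first exceed $\mu$, truncated at the end of their common interval of existence. Let $F_\mu(s)=\max_{[1,\mu]}\Phi(\cdot\,;Y_1(s),Y_2(s))$, and define $\tilde F_\mu$ likewise.

While $F_\mu\ge\phi$, it decreases at a rate at least $\lambda$. For $Y_2<1$, this follows from $h_1+h_3\ge E_m-1$. For $Y_2\ge1$, the maximizer is at least $\phi$, and there $h_1\ge h_1(\phi)>0$.

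Suppose $s(\mu)<\tilde s(\mu)$. Then $F_\mu(s(\mu))\le\phi\le\tilde F_\mu(\tilde s(\mu))$, and so

$$\lambda\big(\tilde s(\mu)-s(\mu)\big)\le(\tilde F_\mu-F_\mu)(s(\mu))\le C\int_0^{s(\mu)}|m-\tilde m|\,ds\le C\int_1^\mu|s-\tilde s|\,d\mu'.$$

The last step computes the area between the two monotone graphs horizontally. The same bound holds with the solutions interchanged. Gronwall's inequality in $\mu$ gives $s=\tilde s$, and hence $m=\tilde m$. ∎
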